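\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=20truemm,right=20truemm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{{\overline{\sigma}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}

\title{Cohomology intersection numbers of GKZ systems\\ without twisted cycles}
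\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the formula of Y. Goto and S.-J. Matsubara-Heo which expands the cohomology intersection numbers of a regular holonomic GKZ system in the $\Gamma$-series of an arbitrary regular triangulation. The $\Gamma$-series turn out to be the coordinates of monomial forms in an orthogonal basis of compactly supported forms. No twisted cycle is constructed, and unimodular and non-unimodular simplices are treated alike.
\end{abstract}

\section{Introduction}
Since the work of K. Aomoto (see \cite{AK}), hypergeometric integrals have been studied as periods of twisted de Rham cohomology. This paper is concerned with the Euler integral
\begin{equation}\label{eq:Euler}
\int_\Gamma h_1(x)^{-\gamma_1}\cdots h_k(x)^{-\gamma_k}x^c\,\phi,
\qquad h_l(x)=\sum_{j\in I_l}z_jx^{\alpha(j)}.
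\end{equation}
Here $x\in(\C^*)^n$, $\alpha(j)\in\Z^n$, the sets $I_1,\dots,I_k$ form a partition of $\{1,\dots,N\}$, and $\delta=\binom{\gamma}{c}\in\C^{n+k}$ is a parameter. The algebraic $n$-form $\phi$ represents a twisted cohomology class on the complement of $\{h_1\cdots h_k=0\}$ in the torus. Classes for $\delta$ are paired with classes for $-\delta$ by the cohomology intersection form $\langle\bullet,\bullet\rangle_{ch}$. K. Cho and K. Matsumoto showed that its values yield quadratic relations among hypergeometric functions (\cite{CM}), and Matsumoto computed these values for hyperplanes in general position (\cite{Matsumoto}).

As a function of $z$, the integral \eqref{eq:Euler} is governed by a GKZ system (\cite{GKZEuler}), and each regular triangulation $T$ provides a basis of $\Gamma$-series solutions of that system (\cite{GKZToral}, \cite{FF}). S.-J. Matsubara-Heo expanded the intersection numbers in these series when $T$ is unimodular (\cite[Theorem 8.1]{MH}). The general case is the main theorem of Y. Goto and Matsubara-Heo \cite{GM}. Our aim is to give a short proof of it.

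\begin{thm}[{\cite[Theorem 1.1]{GM}}]\label{thm:Intro}
Let $T$ be a regular triangulation, let $\delta$ be very generic with respect to $T$, and let $\gamma_l\notin\Z$ for all $l$. For all $\ba,\ba'\in\Z^n$ and $\bb,\bb'\in\Z^k$, one has
\begin{align}
&\frac{\langle x^{\ba}h^{\bb}\frac{dx}{x},x^{\ba'}h^{\bb'}\frac{dx}{x}\rangle_{ch}}{(\tpi)^n}
=(-1)^{|\bb|+|\bb'|}(\gamma-\bb)_{\bb}(-\gamma-\bb')_{\bb'}\,\gamma_1\cdots\gamma_k\nonumber\\
&\quad\times\sum_{\s\in T}\ \sum_{[A_\bs\bk]\in\Z^{n+k}/\Z A_\s}
\frac{(-1)^{|\bk|}}{|\det A_\s|}\frac{\pi^{n+k}}{\sin\pi A_\s^{-1}(\delta+A_\bs\bk)}\,
\varphi_{\s,\bk_{\ba,\bb}}\Big(z;\substack{\gamma-\bb\\ c+\ba}\Big)\,
\varphi_{\s,\bk'_{\ba',\bb'}}\Big(z;\substack{-\gamma-\bb'\\ -c+\ba'}\Big),\label{eq:Main}
\end{align}
where the indices are determined by $A_\bs\bk_{\ba,\bb}\equiv A_\bs\bk+\binom{\bb}{-\ba}$ and $A_\bs\bk'_{\ba',\bb'}\equiv-A_\bs\bk+\binom{\bb'}{-\ba'}$ modulo $\Z A_\s$.
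\end{thm}

\noindent
The symbols and the range of $z$ are specified in \S\ref{sec:Formula}.

The proof in \cite{GM}, the only one known to us, passes through twisted homology. It takes from \cite[\S\S6--7]{MH} a basis of lifted Pochhammer cycles, their periods, and the orthogonality of cycles attached to different simplices. It then computes the intersection matrix for each simplex by the method of M. Kita and M. Yoshida (\cite{KY}). This is done first for diagonal coverings, where the matrix is diagonalized by induction, and then for general coverings, by descent from a diagonal one. The result is converted to the Pochhammer basis and inserted in the twisted period relation.

We work with differential forms throughout. For $\s\in T$, delete from the $h_l$ all monomials outside $\s$. On the resulting variety, the monomial forms are already eigenvectors of a finite deck group, so their compactly supported representatives have a diagonal intersection matrix. Multiplication by a binomial factor turns these representatives into closed forms on the original variety, and different simplices give disjoint supports. A dimension count shows that we have an orthogonal basis. Expanding the binomial factor shows that the coordinates of $x^{\ba}h^{\bb}\frac{dx}{x}$ in this basis are $\Gamma$-series, and \eqref{eq:Main} follows.

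No result of \cite{GM} or \cite{MH} is used. Besides the facts needed to define $\langle\bullet,\bullet\rangle_{ch}$, we use two classical results. One is that the dimension of the cohomology group is a normalized volume (Proposition \ref{prop:Rank}). The other is a single intersection number, for $m+2$ hyperplanes in $\mathbb{P}^m$ (Proposition \ref{prop:Dirichlet}), of which we also include a proof.

Several ideas are borrowed. The degeneration to a simplex, the monomial covering, the binomial expansion and the orthogonality of different simplices all occur in \cite{MH} on the side of homology. That characters diagonalize each block was found in \cite{GM}. Our last step is the twisted period relation of \cite{CM} in Poincar\'e dual form. The picture of one separate piece for each simplex is familiar from G. Mikhalkin's decomposition into pairs of pants (\cite{Mikhalkin}). Related formulas for other pairings appear in toric mirror symmetry (\cite[Theorem 6.11]{CCIT}, \cite{BH}).

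The paper is arranged as follows. In \S\ref{subsec:Series} and \S\ref{subsec:Pairing}, we review $\Gamma$-series and the intersection form. In \S\ref{subsec:Main}, we state the existence of the orthogonal forms as Theorem \ref{thm:Basis} and deduce Theorem \ref{thm:Intro} from it. Theorem \ref{thm:Basis} is proved in \S\ref{sec:Forms}. The appendix contains the proof of Proposition \ref{prop:Dirichlet}.

\medskip
\noindent
\underline{\bf Notation} Vectors are columns, and $\one$ has all entries equal to $1$. When $\Gamma$, $\sin$ or the factorial is applied to a vector, we mean the product over its entries. In particular, $(\beta)_{\bb}=\Gamma(\beta+\bb)/\Gamma(\beta)$ is such a product. For an integer vector $\bk$, the symbol $|\bk|$ is the sum of its entries. For $u\in\C^{n+k}$, we write $\underline{u}\in\C^k$ for its first $k$ entries. Finally, $\frac{dx}{x}=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$.

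\section{The intersection formula for $\Gamma$-series}\label{sec:Formula}

\subsection{Regular triangulations and $\Gamma$-series}\label{subsec:Series}
For $j\in I_l$, put $\ba(j)=\binom{\mathbf{e}_l}{\alpha(j)}\in\Z^{n+k}$, where $\mathbf{e}_l\in\Z^k$ is the $l$-th unit vector. Let $A=(\ba(1)|\cdots|\ba(N))$. As in \cite{GM}, we assume $\Z A=\Z^{n+k}$. For $\s\subset\{1,\dots,N\}$, we write $\bs$ for the complement, and $A_\s$, $z_\s$ for the parts of $A$, $z$ indexed by $\s$.

A generic row vector $\nu\in\R^N$ defines a regular triangulation, which we identify with its set $T$ of maximal simplices. Thus $\s\in T$ if and only if $A_\s$ is an invertible square matrix and $\nu_j>\nu_\s A_\s^{-1}\ba(j)$ for all $j\in\bs$. The group $G_\s=\Z^{n+k}/\Z A_\s$ has order $r_\s=|\det A_\s|$, and
\begin{equation}\label{eq:Volume}
\sum_{\s\in T}r_\s=\vol(A),
\end{equation}
the normalized volume of the convex hull of $0$ and the columns of $A$. For $R>0$, we consider the non-empty open set
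\[
W_T=\Big\{z\in(\C^*)^N\ \Big|\ \big|z_\s^{-A_\s^{-1}\ba(j)}z_j\big|<R\ \text{ for all }\s\in T,\ j\in\bs\Big\}.
\]
Fix values of $\log z_j$. For $\beta\in\C^{n+k}$ and $g\in G_\s$, we set
\begin{equation}\label{eq:Series}
F_\s(\beta)=\frac{z_\s^{-A_\s^{-1}\beta}}{\Gamma(\one-A_\s^{-1}\beta)},
\qquad
\varphi_{\s,g}(z;\beta)=\sum_{\substack{\bfm\in\Z_{\geq0}^{\bs}\\ [A_\bs\bfm]=g}}
\frac{z_\bs^{\bfm}}{\bfm!}\,F_\s(\beta+A_\bs\bfm).
\end{equation}
The $\Gamma$-series $\varphi_{\s,\bk}$ of \eqref{eq:Main} is $\varphi_{\s,g}$ with $g=[A_\bs\bk]$.

The parameter $\delta$ is \emph{very generic} with respect to $T$ if no entry of $A_\s^{-1}(\delta+A_\bs\bfm)$ is an integer, for any $\s\in T$ and $\bfm\in\Z_{\geq0}^\bs$. Since $\Z A=\Z^{n+k}$, the classes $[A_\bs\bfm]$ exhaust the finite group $G_\s$. The condition is therefore equivalent to
\begin{equation}\label{eq:Generic}
A_\s^{-1}(\pm\delta+u)\in(\C\setminus\Z)^\s\qquad(\s\in T,\ u\in\Z^{n+k}).
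\end{equation}
It implies $F_\s(\pm\delta+u)\neq0$. It also implies that $\delta$ is \emph{non-resonant}, which means that $\delta+\Z^{n+k}$ does not meet the complex span of any facet of the cone $\R_{\geq0}A$. Indeed, such a span is the zero set of an entry of $A_\s^{-1}(\bullet)$ for some $\s\in T$.

\subsection{Generalities on the cohomology intersection form}\label{subsec:Pairing}
On $V_z=\{x\in(\C^*)^n\mid h_1(x)\cdots h_k(x)\neq0\}$, we put
\[
t=(h_1^{-1},\dots,h_k^{-1},x_1,\dots,x_n),\qquad\nabla^\pm=d\pm d\log t^\delta\wedge.
\]
Then $t^\delta$ is the multivalued factor of \eqref{eq:Euler}. Let $\HH^\pm$ be the $n$-th cohomology group of the complex of smooth forms on $V_z$ with differential $\nabla^\pm$. Algebraic forms give the same group, by the comparison theorem \cite[II, Corollaire 6.3]{Deligne}. We call $z$ \emph{nonsingular} if the principal $A$-determinant $E_A$ of \cite[Chapter 10]{GKZbook} does not vanish at $z$. The following is a basic result on Euler integrals.

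\begin{prop}[{\cite[2.10, 2.15]{GKZEuler}, \cite[Corollary 5.20]{Adolphson}; see also \cite{AS}}]\label{prop:Rank}
Let $z$ be nonsingular, $\delta$ non-resonant, and $\gamma_l\notin\Z$ for all $l$. Then the natural map from the $n$-th compactly supported cohomology group of $\nabla^\pm$ to $\HH^\pm$ is bijective, and $\dim\HH^\pm=\vol(A)$.
\end{prop}

Under these assumptions, the intersection number of $[\phi]\in\HH^+$ and $[\psi]\in\HH^-$ is defined by
\[
\langle\phi,\psi\rangle_{ch}=\int_{V_z}\reg(\phi)\wedge\psi,
\]
where $\reg(\phi)$ is any compactly supported form cohomologous to $\phi$. We often use the following consequence of Stokes' theorem, valid on any oriented manifold: if $\phi$ and $\psi$ are closed for mutually dual connections and one of them has compact support, then $\int\phi\wedge\psi$ depends only on the cohomology class of the other.

We orient an $m$-dimensional complex manifold by the ordering $(\operatorname{Re}x_1,\dots,\operatorname{Re}x_m,\operatorname{Im}x_1,\dots,\operatorname{Im}x_m)$ of local coordinates. With this choice, the pairing $\int\phi\wedge\psi$ of middle-degree forms is multiplicative under products of manifolds. This is the normalization implicit in \eqref{eq:Main} and in the example of \cite[\S2.3]{GM}. The usual complex orientation differs from it by the factor $(-1)^{m(m-1)/2}$.

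We need one known intersection number. For $m\geq0$, let
\[
P_m=\{\xi\in(\C^*)^{m+1}\mid\xi_0+\dots+\xi_m=1\},
\qquad
\Omega_m=d\log\frac{\xi_1}{\xi_0}\wedge\dots\wedge d\log\frac{\xi_m}{\xi_0}.
\]
For $m=0$, this is a point with $\Omega_0=1$.

\begin{prop}[\cite{Matsumoto}]\label{prop:Dirichlet}
Let $s\in\C^{m+1}$ be such that none of $s_0,\dots,s_m$ and $s_0+\dots+s_m$ is an integer. Then $\Omega_m$ is cohomologous, for $d\pm d\log\xi^s\wedge$, to a compactly supported form $\Omega^\pm$ on $P_m$, and
\begin{equation}\label{eq:Dirichlet}
\int_{P_m}\Omega^+\wedge\Omega^-=(\tpi)^m\,\frac{s_0+\dots+s_m}{s_0\cdots s_m}.
\end{equation}
\end{prop}

\subsection{Main results}\label{subsec:Main}
From now on, $\delta$ is very generic with respect to $T$ and $\gamma_l\notin\Z$ for all $l$. We normalize the monomial forms as
\begin{equation}\label{eq:Omega}
\omega_u^\pm=\frac{t^u}{\Gamma(\one\mp\gamma-\underline{u})}\,\frac{dx}{x}\qquad(u\in\Z^{n+k}).
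\end{equation}
For $\s\in T$ and $g=[w]\in G_\s$, we define a non-zero constant
\begin{equation}\label{eq:Kappa}
\kappa_{\s,g}=\frac{(\tpi)^n\pi^n}{r_\s}\,\frac{\sin\pi(\gamma+\underline{w})}{\sin\pi A_\s^{-1}(\delta+w)}.
\end{equation}
It depends only on $g$, because adding a column of $A_\s$ to $w$ changes the sign of both products of sines. The next theorem is proved in \S\ref{sec:Forms}.

\begin{thm}\label{thm:Basis}
If $R$ is small enough, then for every $z\in W_T$ there are compactly supported $\nabla^\pm$-closed $n$-forms $e^\pm_{\s,g}$ $(\s\in T,\ g\in G_\s)$ on $V_z$ such that
\begin{equation}\label{eq:Gram}
\int_{V_z}e^+_{\s,g}\wedge e^-_{\s',g'}=
\begin{cases}\kappa_{\s,g}&\text{if }(\s,g)=(\s',g'),\\0&\text{otherwise,}\end{cases}
\end{equation}
and, for all $u\in\Z^{n+k}$,
\begin{equation}\label{eq:Periods}
\int_{V_z}\omega_u^+\wedge e^-_{\s,g}=\kappa_{\s,g}\,\varphi_{\s,g-[u]}(z;\delta+u),
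\qquad
\int_{V_z}e^+_{\s,g}\wedge\omega_u^-=\kappa_{\s,g}\,\varphi_{\s,-g-[u]}(z;-\delta+u).
\end{equation}
The series in \eqref{eq:Periods} converge absolutely.
\end{thm}

We can now prove Theorem \ref{thm:Intro} in its precise form.

\begin{thm}\label{thm:Main}
Let $R$ be as in Theorem \ref{thm:Basis}. Then \eqref{eq:Main} holds for all $\ba,\ba',\bb,\bb'$ at every nonsingular point $z\in W_T$.
\end{thm}

\begin{proof}
By \eqref{eq:Gram}, the classes $[e^+_{\s,g}]\in\HH^+$ are linearly independent. By \eqref{eq:Volume} and Proposition \ref{prop:Rank}, they form a basis. The coordinates of $[\omega_u^+]$ are found by pairing with the $e^-_{\s,g}$, so the first formula of \eqref{eq:Periods} shows that we may take
\[
\reg(\omega_u^+)=\sum_{\s\in T}\sum_{g\in G_\s}\varphi_{\s,g-[u]}(z;\delta+u)\,e^+_{\s,g}.
\]
The second formula of \eqref{eq:Periods} then gives
\begin{equation}\label{eq:Short}
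\langle\omega_u^+,\omega_v^-\rangle_{ch}
=\sum_{\s\in T}\sum_{g\in G_\s}\kappa_{\s,g}\,\varphi_{\s,g-[u]}(z;\delta+u)\,\varphi_{\s,-g-[v]}(z;-\delta+v).
\end{equation}

It remains to change notation. Take $u=\binom{-\bb}{\ba}$, $v=\binom{-\bb'}{\ba'}$ and $g=[w]$ with $w=A_\bs\bk$. The two series in \eqref{eq:Short} become those of \eqref{eq:Main}. The entries of $\underline{w}$ sum to $|\bk|$, so $\sin\pi(\gamma+\underline{w})=(-1)^{|\bk|}\sin\pi\gamma$. Multiply \eqref{eq:Short} by $\Gamma(\one-\gamma+\bb)\Gamma(\one+\gamma+\bb')$ to undo the normalization \eqref{eq:Omega}. The reflection formula gives
\[
\Gamma(\one-\gamma+\bb)\Gamma(\one+\gamma+\bb')\sin\pi\gamma
=(-1)^{|\bb|+|\bb'|}(\gamma-\bb)_{\bb}(-\gamma-\bb')_{\bb'}\,\pi^k\gamma_1\cdots\gamma_k,
\]
and we arrive at \eqref{eq:Main}.
\end{proof}

\begin{rem}
As in \cite{GM}, we have taken $R$ small. If it is small enough, every point of $W_T$ is nonsingular, since the monomial of $E_A$ attached to $T$ dominates the others there (\cite[Chapter 10, Theorem 1.4]{GKZbook}).

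One may also enlarge $R$, as long as the series converge locally uniformly. By analytic continuation, it suffices to check that the left-hand side of \eqref{eq:Main} is holomorphic near a nonsingular point $z^0$. Choose compactly supported forms on $V_{z^0}$ representing dual bases of $\HH^\pm$, and multiply them by $\prod_l(h_l(x;z)/h_l(x;z^0))^{\pm\gamma_l}$. For $z$ near $z^0$, this gives dual bases $e_i^\pm$ on $V_z$. Hence $\langle\omega_u^+,\omega_v^-\rangle_{ch}=\sum_i\int\omega_u^+\wedge e_i^-\int e_i^+\wedge\omega_v^-$, which is holomorphic in $z$.
\end{rem}

\begin{exa}
Let $n=k=1$, $h_1=z_1+z_2x+z_3x^2$ and $T=\{\{1,3\}\}$, so that $G_\s\simeq\Z/2\Z$. Put $p=\gamma-\frac c2$, $p'=\frac c2$ and $y=z_2^2/(4z_1z_3)$. The residue formula of \cite{CM} gives $\langle\frac{dx}{x},\frac{dx}{x}\rangle_{ch}=\tpi\,\gamma/(2pp')$. Thus \eqref{eq:Main} reads
\begin{multline*}
{}_2F_1\big(p,p';\tfrac12;y\big)\,{}_2F_1\big(-p,-p';\tfrac12;y\big)\\
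-4pp'y\;{}_2F_1\big(\tfrac12+p,\tfrac12+p';\tfrac32;y\big)\,{}_2F_1\big(\tfrac12-p,\tfrac12-p';\tfrac32;y\big)=1.
\end{multline*}
For $y=\sin^2\theta$, the limit $p'\to-p$ of this identity is $\cos^2 2p\theta+\sin^2 2p\theta=1$.
\end{exa}

\section{Compactly supported forms and their intersection numbers}\label{sec:Forms}

\subsection{Preparation}
Fix $z\in(\C^*)^N$ and $\s\in T$. Since $A_\s$ is invertible, each set $\s_l=\s\cap I_l$ is non-empty. We put
\[
h_{\s,l}=\sum_{j\in\s_l}z_jx^{\alpha(j)}.
\]
Let $V_\s$, $t_\s$, $\nabla_\s^\pm$, $\HH_\s^\pm$ and $\omega^\pm_{\s,u}$ be defined like $V_z$, $t$, $\nabla^\pm$, $\HH^\pm$ and $\omega_u^\pm$, with $h_{\s,l}$ in place of $h_l$. The following lemma is the usual contiguity relation.

\begin{lem}\label{lem:Contiguity}
The class $[\omega^\pm_{\s,u}]/F_\s(\pm\delta+u)\in\HH_\s^\pm$ depends only on $[u]\in G_\s$.
\end{lem}

\begin{proof}
Put $\beta=\pm\delta+u$ and abbreviate $\omega_u=\omega^\pm_{\s,u}$. For $j\in\s_l$, the definition \eqref{eq:Omega} gives $\omega_{u+\ba(j)}=-\beta_l\,t_\s^{\ba(j)}\omega_u$. We claim the vector identity
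\begin{equation}\label{eq:Contiguity}
\beta\,[\omega_u]+\sum_{j\in\s}\ba(j)\,z_j[\omega_{u+\ba(j)}]=0.
\end{equation}
For $l\leq k$, its $l$-th row follows from $\sum_{j\in\s_l}z_jt_\s^{\ba(j)}=1$. Its $(k+i)$-th row follows from
\[
\nabla_\s^\pm(\iota_i\omega_u)=\Big(x_i\frac{\partial}{\partial x_i}\log t_\s^\beta\Big)\omega_u
=\beta_{k+i}\,\omega_u+\sum_{j\in\s}\alpha(j)_i\,z_j\,\omega_{u+\ba(j)},
\]
where $\iota_i$ is the contraction with $x_i\partial/\partial x_i$. Multiplying \eqref{eq:Contiguity} by $A_\s^{-1}$, we get $z_j[\omega_{u+\ba(j)}]=-(A_\s^{-1}\beta)_j[\omega_u]$ for $j\in\s$. By \eqref{eq:Series}, the function $F_\s$ obeys the same recurrence, $z_jF_\s(\beta+\ba(j))=-(A_\s^{-1}\beta)_jF_\s(\beta)$. Both sides of the latter are non-zero by \eqref{eq:Generic}, so we may divide.
\end{proof}

\subsection{The case of one simplex}
We consider the product
\[
P_\s=\Big\{\xi\in(\C^*)^\s\ \Big|\ \sum_{j\in\s_l}\xi_j=1\ \ (l=1,\dots,k)\Big\}=\prod_{l=1}^kP_{\#\s_l-1},
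\]
and the map
\[
q:V_\s\to P_\s,\qquad q(x)=\big(z_jt_\s(x)^{\ba(j)}\big)_{j\in\s}.
\]
The map of tori $\tau\mapsto(z_j\tau^{\ba(j)})_{j\in\s}$ is a covering of degree $r_\s$. Each character $\chi$ of $G_\s$ gives a deck transformation of it, which multiplies $\tau^u$ by $\chi([u])$. The preimage of $P_\s$ is defined by $\tau_l\,h_{\s,l}(\tau_{k+1},\dots,\tau_{k+n})=1$ for $l\leq k$, so $t_\s$ identifies it with $V_\s$. Hence $q$ is a covering of degree $r_\s$, on which $\chi$ acts by $t_\s^u\mapsto\chi([u])t_\s^u$.

Let $\Omega_\s$ be the product of the forms $\Omega_{\#\s_l-1}$, and let $j_l$ be the first element of $\s_l$. For $j\in\s_l\setminus\{j_l\}$, the function $q^*(\xi_j/\xi_{j_l})$ is a constant multiple of $x^{\alpha(j)-\alpha(j_l)}$. By column operations, the determinant of these $n$ exponent vectors is $\pm\det A_\s$. After changing the sign of $\Omega_\s$ if necessary, we thus have
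\begin{equation}\label{eq:Pullback}
q^*\Omega_\s=r_\s\frac{dx}{x}.
\end{equation}

\begin{prop}\label{prop:Simplex}
There are a compact set $K_\s\subset P_\s$, independent of $z$, and $\nabla_\s^\pm$-closed $n$-forms $\eta^\pm_{\s,g}$ $(g\in G_\s)$ on $V_\s$, supported in $q^{-1}(K_\s)$, with the following properties.
\begin{enumerate}
\item[(1)] $[\omega^\pm_{\s,u}]=F_\s(\pm\delta+u)\,[\eta^\pm_{\s,\pm[u]}]$ in $\HH_\s^\pm$ for all $u\in\Z^{n+k}$.
\item[(2)] $\int_{V_\s}\eta^+_{\s,g}\wedge\eta^-_{\s,g'}$ equals $\kappa_{\s,g}$ if $g=g'$, and vanishes otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
For each $g\in G_\s$, choose a representative $w$, and put $s=A_\s^{-1}(\delta+w)$ and $\tilde\gamma=\gamma+\underline{w}$. The $s_j$ are not integers, by \eqref{eq:Generic}. Neither are the sums $\sum_{j\in\s_l}s_j=\tilde\gamma_l$. Applying Proposition \ref{prop:Dirichlet} to each factor of $P_\s$, we obtain compactly supported forms $\Omega_g^\pm$, cohomologous to $\Omega_\s$ for $d\pm d\log\xi^s\wedge$, with
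\[
\int_{P_\s}\Omega_g^+\wedge\Omega_g^-=(\tpi)^n\frac{\prod_l\tilde\gamma_l}{\prod_{j\in\s}s_j}.
\]
These forms do not involve $z$. Let $K_\s$ be the union of their supports, and set
\[
\eta^\pm_{\s,g}=\frac{t_\s^{\pm w}\,q^*\Omega_g^\pm}{r_\s\,\Gamma(\one\mp\tilde\gamma)\,F_\s(\pm(\delta+w))}.
\]
Since $q^*d\log\xi^s=d\log t_\s^{\delta+w}$, the operation $t_\s^{\pm w}q^*$ intertwines $d\pm d\log\xi^s\wedge$ with $\nabla_\s^\pm$. Hence $\eta^\pm_{\s,g}$ is closed, and \eqref{eq:Pullback} gives (1) for $u=\pm w$. Lemma \ref{lem:Contiguity} extends (1) to all $u$.

The deck transformation $\chi$ preserves the orientation and multiplies $\eta^+_{\s,g}\wedge\eta^-_{\s,g'}$ by $\chi(g-g')$. The integral in (2) therefore vanishes unless $g=g'$. If $g=g'$, the integrand is a pull-back by $q$, and the integral is
\[
\frac{(\tpi)^n}{r_\s}\prod_{j\in\s}\frac{\Gamma(1-s_j)\Gamma(1+s_j)}{s_j}
\prod_{l=1}^k\frac{\tilde\gamma_l}{\Gamma(1-\tilde\gamma_l)\Gamma(1+\tilde\gamma_l)}.
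\]
This equals $\kappa_{\s,g}$, because $\Gamma(1-y)\Gamma(1+y)/y=\pi/\sin\pi y$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:Basis}}
We first show that the compact sets $L_\s=q^{-1}(K_\s)\subset(\C^*)^n$ lie in $V_z$ and are pairwise disjoint. Choose $0<\varepsilon\leq1$ such that $|\xi_j|\geq\varepsilon$ on $K_\s$ for all $\s\in T$ and $j\in\s$. For $j\in\bs$ and $\xi=q(x)$, we have
\[
\big|z_jt_\s^{\ba(j)}\big|=\big|z_\s^{-A_\s^{-1}\ba(j)}z_j\big|\cdot\big|\xi^{A_\s^{-1}\ba(j)}\big|,
\]
and the last factor is bounded on $K_\s$. So we can choose $R$ such that, for all $z\in W_T$ and $\s\in T$,
\begin{equation}\label{eq:Small}
\big|z_jt_\s^{\ba(j)}\big|\geq\varepsilon\quad(j\in\s),
\qquad
\sum_{j\in\bs}\big|z_jt_\s^{\ba(j)}\big|\leq\frac{\varepsilon}{4}
\qquad\text{on }L_\s.
\end{equation}
In particular, the ratio
\begin{equation}\label{eq:Ratio}
\frac{h_l}{h_{\s,l}}=1+\sum_{j\in I_l\setminus\s}z_jt_\s^{\ba(j)}
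\end{equation}
is within $1/4$ of $1$ on $L_\s$, so $L_\s\subset V_z$. Moreover, $t^{\ba(j)}=t_\s^{\ba(j)}h_{\s,l}/h_l$ for $j\in I_l$. On $L_\s$, the value $|z_jt^{\ba(j)}|$ is therefore at least $4\varepsilon/5$ for $j\in\s$ and at most $\varepsilon/3$ for $j\in\bs$. Thus any point $x\in L_\s$ determines $\s$, as the set $\{j\mid|z_jt(x)^{\ba(j)}|>\varepsilon/2\}$. This proves the disjointness.

Next we define the forms. Using principal branches, put $\rho_\s=\prod_l(h_l/h_{\s,l})^{-\gamma_l}$ on a neighborhood of $L_\s$. There we have $\nabla^\pm=\nabla_\s^\pm\pm d\log\rho_\s\wedge$. Hence
\[
e^\pm_{\s,g}=\rho_\s^{\mp1}\,\eta^\pm_{\s,g},
\]
extended by zero, is a $\nabla^\pm$-closed form on $V_z$ supported in $L_\s$. If $\s\neq\s'$, then \eqref{eq:Gram} holds because the supports are disjoint. If $\s=\s'$, the factors $\rho_\s^{\mp1}$ cancel, and \eqref{eq:Gram} is Proposition \ref{prop:Simplex} (2).

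Finally we prove \eqref{eq:Periods}. We apply the multinomial series
\[
\frac{(1+\sum_jy_j)^{-\lambda}}{\Gamma(1-\lambda)}=\sum_{\bfm\geq0}\frac{y^{\bfm}}{\bfm!\,\Gamma(1-\lambda-|\bfm|)}
\qquad\Big(\sum_j|y_j|<1\Big)
\]
to each ratio \eqref{eq:Ratio}, with $\lambda=\pm\gamma_l+u_l$. This gives
\[
\rho_\s^{\pm1}\omega_u^\pm
=\omega^\pm_{\s,u}\prod_{l=1}^k\Big(\frac{h_l}{h_{\s,l}}\Big)^{\mp\gamma_l-u_l}
=\sum_{\bfm\in\Z_{\geq0}^\bs}\frac{z_\bs^{\bfm}}{\bfm!}\,\omega^\pm_{\s,u+A_\bs\bfm}.
\]
By \eqref{eq:Small}, the convergence is absolute and uniform on $L_\s$. Integrating term by term and using Proposition \ref{prop:Simplex}, we obtain
\begin{align*}
\int_{V_z}\omega_u^+\wedge e^-_{\s,g}
&=\sum_{\bfm}\frac{z_\bs^{\bfm}}{\bfm!}\int_{V_\s}\omega^+_{\s,u+A_\bs\bfm}\wedge\eta^-_{\s,g}
=\kappa_{\s,g}\sum_{[u+A_\bs\bfm]=g}\frac{z_\bs^{\bfm}}{\bfm!}F_\s(\delta+u+A_\bs\bfm),\\
\int_{V_z}e^+_{\s,g}\wedge\omega_u^-
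&=\sum_{\bfm}\frac{z_\bs^{\bfm}}{\bfm!}\int_{V_\s}\eta^+_{\s,g}\wedge\omega^-_{\s,u+A_\bs\bfm}
=\kappa_{\s,g}\sum_{[u+A_\bs\bfm]=-g}\frac{z_\bs^{\bfm}}{\bfm!}F_\s(-\delta+u+A_\bs\bfm),
\end{align*}
with absolutely convergent sums. By \eqref{eq:Series}, these are the two formulas \eqref{eq:Periods}. This proves Theorem \ref{thm:Basis}.\qed

\appendix
\section{The proof of Proposition \ref{prop:Dirichlet}}
Proposition \ref{prop:Dirichlet} is the simplest case of the main result of \cite{Matsumoto}. We give a direct proof, which also confirms the sign for our orientation. It combines the usual regularization by loops (\cite[\S3.2]{AK}), Dirichlet's substitution, and the one-variable residue calculation of \cite{CM}. The case $m=0$ is trivial, so let $m\geq1$ and write $\nabla^\pm=d\pm d\log\xi^s\wedge$.

\medskip
\noindent\emph{Existence.} It is enough to treat $\nabla^+$. Write $\xi_i=-\ell_i/\ell_{m+1}$ and $s_{m+1}=-(s_0+\dots+s_m)$. Then $P_m$ is the complement of the hyperplanes $D_i=\{\ell_i=0\}$ in $\{\ell_0+\dots+\ell_{m+1}=0\}\subset\mathbb{P}^{m+1}$, and $d\log\xi^s=\sum_{i=0}^{m+1}s_i\,d\log\ell_i$. Fix $i$ and put $Q=\sum_{j\neq i}|\ell_j|^2$. On the neighborhood $U_i=\{16|\ell_i|^2<Q\}$ of $D_i$, define
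\[
f(\theta,\ell)=(\mu_j\ell_j)_j,\qquad
\mu_i=e^{\ii\theta},\qquad
\mu_j=1+(1-e^{\ii\theta})\frac{\ell_i\overline{\ell_j}}{Q}\quad(j\neq i).
\]
This preserves $\sum_j\ell_j=0$, and $|\mu_j-1|<1/2$ for $j\neq i$. So $f$ maps $[0,2\pi]\times(U_i\cap P_m)$ to $P_m$, and it is the identity for $\theta=0,2\pi$. The continuous branch of $\mu^s=\prod_j\mu_j^{s_j}$ which is $1$ at $\theta=0$ equals $e^{\tpi s_i}$ at $\theta=2\pi$.

If $\phi$ is $\nabla^+$-closed, so is $\mu^sf^*\phi$, where $\nabla^+$ is pulled back by the projection to $U_i\cap P_m$. The homotopy formula then gives $\phi=\nabla^+B\phi$ on $U_i\cap P_m$, with
\[
B\phi=\frac{1}{e^{\tpi s_i}-1}\int_0^{2\pi}\iota_{\partial/\partial\theta}(\mu^sf^*\phi)\,d\theta.
\]
Let $\zeta_i$ be a cut-off function supported in $U_i$ and equal to $1$ near $D_i$. The form $\phi-\nabla^+(\zeta_iB\phi)$ vanishes near $D_i$. It also vanishes near every $D_j$ near which $\phi$ does, because all $|\mu_j|$ lie between $1/2$ and $3/2$. Starting from $\Omega_m$ and applying this for $i=0,\dots,m+1$, we obtain $\Omega^+$. The forms $\Omega^\pm$ so constructed depend smoothly on $s$ and are supported in a fixed compact set. Hence the left-hand side of \eqref{eq:Dirichlet}, which is independent of the representatives by Stokes' theorem, is continuous in $s$.

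\medskip
\noindent\emph{The case $m=1$.} In the coordinate $y=\xi_1/\xi_0$, we have $\xi^s=y^{s_1}(1+y)^{-s_0-s_1}$ and $\Omega_1=dy/y$. At each $p\in\{0,-1,\infty\}$ the exponent is not an integer, so $\nabla^+g_p=dy/y$ has a solution $g_p$ holomorphic at $p$. Comparing residues gives $g_0(0)=1/s_1$ and $g_\infty(\infty)=-1/s_0$. With cut-off functions $\zeta_p$, take $\Omega^+=dy/y-\sum_p\nabla^+(\zeta_pg_p)$. By Stokes' theorem,
\[
\int_{P_1}\Omega^+\wedge\Omega^-=\int_{P_1}\Omega^+\wedge\frac{dy}{y}
=\tpi\sum_p\Res_p\Big(g_p\frac{dy}{y}\Big)=\tpi\Big(\frac1{s_1}+\frac1{s_0}\Big).
\]

\medskip
\noindent\emph{The general case.} By continuity, we may assume that no partial sum $S_i=s_0+\dots+s_i$ is an integer. Let $U\subset P_m$ be the open set on which no partial sum $\xi_0+\dots+\xi_i$ vanishes. The functions $y_i=\xi_i/(\xi_0+\dots+\xi_{i-1})$ identify $U$ with $(\C\setminus\{0,-1\})^m$, and
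\[
\xi^s=\prod_{i=1}^my_i^{s_i}(1+y_i)^{-S_i},\qquad
\Omega_m=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_m}{y_m}.
\]
Taking products in the case $m=1$, we get compactly supported forms $\Theta^\pm$ on $U$, cohomologous to $\Omega_m$ on $U$, with
\begin{equation}\label{eq:Theta}
\int_U\Theta^+\wedge\Omega_m=\int_U\Omega_m\wedge\Theta^-=\int_U\Theta^+\wedge\Theta^-
=\prod_{i=1}^m\frac{\tpi\,S_i}{s_iS_{i-1}}=\frac{(\tpi)^mS_m}{s_0\cdots s_m}\neq0.
\end{equation}
Extend $\Theta^\pm$ by zero to $P_m$. By the comparison theorem, the $m$-th cohomology group of $P_m$ is spanned by monomial multiples of $\Omega_m$. Lemma \ref{lem:Contiguity}, whose proof does not use Proposition \ref{prop:Dirichlet}, applies to $h_1=1+x_1+\dots+x_m$ with $x_i=\xi_i/\xi_0$. It shows that all these classes are proportional to $[\Omega_m]$. So $[\Theta^+]=C[\Omega_m]$ on $P_m$ for some constant $C$. Pairing with $\Theta^-$ gives $C=1$, by \eqref{eq:Theta}. We may therefore take $\Omega^+=\Theta^+$, and \eqref{eq:Dirichlet} follows from \eqref{eq:Theta}.\qed

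\end{document}
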